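\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\mmod}[1]{\ (\mathrm{mod}\ #1)}
\def\calA{{\mathcal A}}\def\calP{{\mathcal P}}\def\calX{{\mathcal X}}
\def\dbZ{{\mathbb Z}}\def\grS{{\mathfrak S}}
\def\bfx{{\mathbf x}}\def\bfh{{\mathbf h}}
\def\eps{\varepsilon}\def\le{\leqslant}\def\ge{\geqslant}
\def\dd{{\,{\rm d}}}

\begin{document}
\title[Two squares and three biquadrates]{Two squares and three biquadrates\\ without spectral theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Friedlander and Wooley showed, under the Generalised Riemann Hypothesis and the Elliott--Halberstam Conjecture, that every large $n$ with $8\nmid n$, $n\not\equiv2\mmod3$ and $n\not\equiv14\mmod{16}$ is a sum of two squares and three biquadrates. Their argument depends on a deep estimate for Weyl sums over quadratic roots, and so on the spectral theory of automorphic forms. We give a complete proof from textbook results, in which that estimate is replaced by Cauchy's inequality and Weil's bound for Kloosterman sums.
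\end{abstract}
\maketitle

\section{Introduction}
A problem of Waring's type is out of range of the usual circle method once the reciprocals of its exponents add up to $2$ or less. The few such problems that have been solved, among them three squares (Gauss \cite{Gau}) and two squares and three cubes (Linnik \cite{Lin}, Hooley \cite{Hoo}), have needed special devices. Friedlander and Wooley \cite{FW} added to the list, conditionally, the equation
\begin{equation}\label{1.1}
n=x_1^2+x_2^2+x_3^4+x_4^4+x_5^4 .
\end{equation}
The purpose of this paper is to give a simpler proof of their theorem. We write $\chi_D$ for the character $\left(\frac D\cdot\right)$, and recall the Elliott--Halberstam Conjecture in (\ref{2.4}).

\begin{theorem}[Friedlander and Wooley]\label{thm1}
Assume the Elliott--Halberstam Conjecture. Let $n$ be sufficiently large, with $8\nmid n$, $n\not\equiv2\mmod3$ and $n\not\equiv14\mmod{16}$, and suppose that $L(s,\chi_{2n})$ and $L(s,\chi_{-2n})$ satisfy the Riemann Hypothesis. Then $(\ref{1.1})$ is soluble in positive integers.
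\end{theorem}

We keep the outer frame of \cite{FW}, which follows Friedlander and Iwaniec \cite[\S14.8]{FI}. One sifts numbers such as $n-2p^2$ by the primes congruent to $3$ modulo $4$ up to about $n^{1/2-\eta}$, and obtains a lower bound proportional to $\eta^{1/2}$. The difficulty is to discard the survivors that still have two large prime factors in this class. For these, \cite{FW} takes from \cite{FI} an upper bound proportional to $\eta^{3/2}$, and that bound rests on the spectral analysis of Weyl sums in the long memoir of Duke, Friedlander and Iwaniec \cite{DFI}.

A bound proportional to $\eta$ is enough, and to get it one need isolate only one of the two large primes. Given $N$, let $\calP$ be the set of primes $\varpi>3$ with $\varpi\equiv3\mmod4$ and $\chi_N(\varpi)=1$, and put
$$X=\sqrt N,\qquad V(z)=\prod_{\varpi\in\calP,\ \varpi<z}\Bigl(1-\frac2{\varpi-1}\Bigr),\qquad\delta=10^{-5}.$$
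Say that a prime $\varpi$ \emph{removes} $\bfx\in\dbZ^3$ if $\varpi\mid x_1x_3$, or if $\varpi\equiv3\mmod4$ and $\varpi\mid x_2$.

\begin{theorem}\label{thm2}
Let $N$ be large, even and not a square, and assume the Riemann Hypothesis for $L(s,\chi_{\pm N})$. Let $1\le Y\le N^\delta$. Then the number of solutions in positive integers of
$$x_1x_2+x_3^2=N,\qquad X/(2Y)<x_1\le X/Y,$$
that are removed by no prime in $(3,N^\delta)$ is $O(XV(X)(\log N)^{-2})$.
\end{theorem}

Theorem \ref{thm1} is deduced from this in \S\S2 and 3. In \S4 we prove Theorem \ref{thm2} by the circle method, with a theta series of Siegel's type \cite{Sie} as generating function. On the minor arcs we use only that this series is not too large and that it transforms like Jacobi's theta function. Cauchy's inequality then leads, in \S5, directly to a sum of Sali\'e sums. Weyl sums, Maass forms and trace formulae do not appear. Since only an upper bound is sought, we are also free to count the representations of $N$ and $Nr^2$ together, for a prime $r$ with $\chi_N(r)=-1$. This cancels a term that would otherwise obstruct the argument when $N$ has a very large square factor, so no reduction to fundamental discriminants is needed.

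The averaging over the level in \S5, and the treatment of Sali\'e sums as bilinear forms, are ideas of Iwaniec \cite{Iwa}, carried over to Maass forms by Duke \cite{Duk}. We need them only in a crude form. An upper bound sieve on a similar hyperboloid has been carried out by Sardari \cite{Sar}, using Siegel's theta kernel together with spectral theory.

Throughout, $p$ and $\varpi$ denote primes, $e(x)=e^{2\pi ix}$, and $\tau$ is the divisor function. A bar over an integer denotes its inverse to the relevant modulus. Statements involving $\eps$ hold for every $\eps>0$.

\section{Congruence conditions and a sifting problem}
A prime $p\equiv1\mmod3$ has the form $a^2+ab+b^2$, necessarily with $ab(a+b)\ne0$. By the identity
$$a^4+b^4+(a+b)^4=2(a^2+ab+b^2)^2,$$
both $2p^2$ and $32p^2$ are then sums of three positive biquadrates. Put $N=2n$ and
$$n_p=n-2\lambda^2p^2,\qquad\calA=\{p<X/(2\lambda):\ p\equiv p_0\mmod{96}\},$$
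where $\lambda\in\{1,4\}$ and $p_0\equiv1\mmod3$ are chosen as follows.

\smallskip\noindent(i) Suppose that $N$ is not a square. Take $p_0=1$. As in \cite{FW}, take $\lambda=4$ when $n\equiv1,2,5,9,10,13\mmod{16}$, and $\lambda=1$ otherwise. Then $n_p\equiv1,2,4,5,9,10$ or $13\mmod{16}$, so the odd part of $n_p$ is congruent to $1$ modulo $4$.

\smallskip\noindent(ii) Suppose that $N$ is a square. Then $n=2\nu^2$, where $\nu$ is an odd multiple of $3$. Take $\lambda=1$, and take $p_0\equiv\nu-4$ or $\nu-8\mmod{32}$ according as $\nu\equiv3$ or $1\mmod4$. Then $n_p=2(\nu-p)(\nu+p)$, and each of $\nu\pm p$ has odd part congruent to $1$ modulo $4$. This case may be ignored if zero summands are allowed, since $n=\nu^2+\nu^2$.

\smallskip
In both cases $3\nmid n_p$ and $2n_p=N-(2\lambda p)^2$. Hence, if $p\nmid N$, every prime factor of $n_p$ congruent to $3$ modulo $4$ lies in $\calP$. If there is no such factor, and $n_p$ is not a power of $2$, then $n_p$ is a sum of two positive squares. It therefore suffices to find $\gg XV(X)/\log N$ primes $p\in\calA$ for which $n_p$ has no prime factor in $\calP$. Since $V(X)\gg1/\log N$, we may ignore those $p$ with $p\mid N$ or $p<X^{1/10}$.

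We use two standard sieve estimates. Consider a set with non-negative weights of finite total, and a collection of primes each of which removes some of its elements. For squarefree $d$ composed of these primes, let the elements removed by every prime factor of $d$ have weight $g(d)\calX+\rho_d$. Here $\calX\ge0$, and $g$ is multiplicative with $0\le g(\varpi)\le\min(K/\varpi,1-1/K)$ for a constant $K$. Let $S(z)$ be the weight of the elements removed by no prime below $z$, and for a level $D\ge z$ put
$$V_g(z)=\prod_{\varpi<z}(1-g(\varpi)),\qquad\Delta(D)=\sum_{d\le D}|\rho_d|,\qquad s=\frac{\log D}{\log z}.$$
The fundamental lemma \cite[Lemma 6.3]{IK} states that
\begin{equation}\label{2.1}
S(z)=\calX V_g(z)(1+O_K(e^{-s}))+O(\Delta(D)).
\end{equation}
Suppose in addition that $\kappa\in\{\frac12,1\}$ and
\begin{equation}\label{2.2}
\frac{V_g(w)}{V_g(w')}\le\Bigl(\frac{\log w'}{\log w}\Bigr)^\kappa\Bigl(1+\frac K{\log w}\Bigr)\qquad(2\le w<w').
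\end{equation}
Then for $2\kappa<s\le2\kappa+1$ the semi-linear and linear sieves \cite[Theorem 11.13]{FI} give
\begin{equation}\label{2.3}
S(z)\ge\calX V_g(z)\bigl(c_0(s-2\kappa)^\kappa-o(1)\bigr)-\Delta(D),
\end{equation}
where $c_0>0$ is absolute, and $o(1)\to0$ as $D\to\infty$ at a rate depending only on $K$.

For the set $\calA$, let $\varpi\in\calP$ remove $p$ when $\varpi\mid n_p$. The condition $d\mid n_p$ confines $p$ to $\tau(d)$ reduced classes modulo $96d$. Thus $g(\varpi)=2/(\varpi-1)$, $V_g=V$ and $\calX={\rm li}(X/(2\lambda))/32$. The Elliott--Halberstam Conjecture asserts that for every $A>0$,
\begin{equation}\label{2.4}
\sum_{q\le x^{1-\eps}}\max_{(a,q)=1}\Bigl|\pi(x;q,a)-\frac{{\rm li}(x)}{\phi(q)}\Bigr|\ll_{A,\eps}x(\log x)^{-A}.
\end{equation}
Each term here is trivially $O(x/\phi(q))$, so Cauchy's inequality absorbs the factor $\tau(d)$. For each $\eta>0$ we obtain
\begin{equation}\label{2.5}
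\Delta(X^{1-\eta/2})\ll_{A,\eta}X(\log N)^{-A}.
\end{equation}

The Riemann Hypothesis is used only when $N$ is not a square, and only through the bounds
\begin{equation}\label{2.6}
\sum_{p\le x}\chi_{\pm N}(p)\ll x^{1/2}\log(Nx),\qquad
\sum_{\substack{t\le x\\(t,k)=1}}\mu^2(t)\chi_N(t)\ll(kN)^\eps x^{3/4}.
\end{equation}
The first is \cite[Theorem 13.7]{MV}. The second follows from Perron's formula and the Lindel\"of bound, since the Dirichlet series is $L(s,\chi_N)/\zeta(2s)$ apart from Euler factors at primes dividing $kN$.

\section{The proof of Theorem \ref{thm1}}
Here we assume Theorem \ref{thm2}. Let $0<\eta<\delta$, and let $N$ be large in terms of $\eta$. The constants implied in the bounds for the numbers of survivors below do not depend on $\eta$.

We begin with case (i). Put $w_0=(\log N)^3$. On primes not dividing $3N$, the indicator function of $\calP$ is $\frac14(1-\chi_{-4})(1+\chi_N)$. By (\ref{2.6}), the primes of $\calP$ from $w_0$ onwards therefore satisfy (\ref{2.2}) with $\kappa=\frac12$ and an absolute $K$. We take out the smaller primes first. For each $d$ composed of the larger primes, apply (\ref{2.1}) with $z=w_0$ and $D=X^{\eta/2}$ to those $p\in\calA$ with $d\mid n_p$. Here $e^{-s}$ is smaller than any power of $1/\log N$. By (\ref{2.5}), what remains of $\calA$ is a sifting problem with $\calX V(w_0)$ in place of $\calX$, and with $\Delta(X^{1-\eta})\ll_{A,\eta}X(\log N)^{-A}$. Now (\ref{2.3}), with $D=X^{1-\eta}$, shows that
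\begin{equation}\label{3.1}
S(X^{1-2\eta})\gg\eta^{1/2}XV(X)/\log N.
\end{equation}

Suppose that $p$ is counted here but that $n_p$ has a prime factor in $\calP$. The odd part of $n_p$ is congruent to $1$ modulo $4$, so there are at least two such factors, counted with multiplicity. The least of them satisfies $X^{1-2\eta}\le\varpi\le X$. The point
$$\bfx=(\varpi,\ 2n_p/\varpi,\ 2\lambda p)$$
determines $p$, and it is counted by Theorem \ref{thm2} for one of the $O(\eta\log N)$ values $Y=2^j\le N^\eta$. So there are $O(\eta XV(X)/\log N)$ such primes $p$. For a small enough constant $\eta$, this is less than half of the lower bound (\ref{3.1}), which settles case (i).

In case (ii) we do not need Theorem \ref{thm2}. Condition (\ref{2.2}) holds with $\kappa=1$, and (\ref{2.3}) with $D=X^{1-\eta}$ gives
\begin{equation}\label{3.2}
S(X^{1/2-\eta})\gg\eta XV(X)/\log N.
\end{equation}
If $p$ is counted here and $n_p$ has a prime factor in $\calP$, then one of $\nu\pm p$ has exactly two. Thus $\nu\pm p=k\varpi t$, where $\varpi\le t$ are primes, $X^{1/2-\eta}\le\varpi\le X^{1/2}$, and $k\le X^{2\eta}$ is coprime to $\nu$ and free of primes congruent to $3$ modulo $4$. Fix the sign, $k$ and $\varpi$, and sift $t\le X/(k\varpi)$ by the primes $\ell$ in $(3,X^{1/10})$. Modulo $\ell$ we may exclude $t\equiv0$ always, $k\varpi t\equiv\nu$ when $\ell\nmid k\nu$, and $k\varpi t\equiv2\nu$ when $\ell\in\calP$. Let $V_1(z)$ be the product of $1-1/\ell$ over the primes $\ell\le z$ with $\ell\equiv1\mmod4$ and $\ell\nmid\nu$. By (\ref{2.1}), the number of $t$ is
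$$\ll\frac{XV(X)V_1(X)}{\phi(k)\varpi\log N}.$$
Now $\sum1/\varpi\ll\eta$ and $\sum1/\phi(k)\ll1/V_1(X^{2\eta})\ll\eta^{1/2}/V_1(X)$. The total is $O(\eta^{3/2}XV(X)/\log N)$, and comparison with (\ref{3.2}) completes the proof.

\section{Points on a hyperboloid}
We now prove Theorem \ref{thm2}. Write $\chi=\chi_N$. By (\ref{2.6}) there is a prime $r\equiv1\mmod4$ with $\chi(r)=-1$ and $N^{1/10}<r\le2N^{1/10}$. Fix a smooth function $\psi\ge0$, supported in $[1,2]$ and not identically zero. For a function $F$ of $z=u+iv$ on the upper half-plane, with period $1$, put
$$\widehat F(m)=m^{-3/4}\int_0^\infty\!\!\int_0^1F(z)e(-mu)\psi(mv)\frac{\dd u\dd v}{v^2}.$$

Let $\theta(z)=\sum_{k\in\dbZ}e(k^2z)$. When $z$ is replaced by $\gamma z$, with $\gamma\in\Gamma_0(4)$, the function $v^{1/4}\theta(z)$ is multiplied by a factor $j(\gamma,z)$ of modulus $1$. If the lower row $(c,d)$ of $\gamma$ is positive, then (see \cite[\S1]{Shi})
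\begin{equation}\label{4.1}
j(\gamma,z)=\epsilon_d^{-1}\Bigl(\frac cd\Bigr)\Bigl(\frac{cz+d}{|cz+d|}\Bigr)^{1/2},
\end{equation}
where $\epsilon_d$ is $1$ or $i$ according as $d\equiv1$ or $3\mmod4$. For $4\mid q$, call a measurable function $F$ \emph{automorphic of level $q$} if $F(\gamma z)=j(\gamma,z)F(z)$ for all $\gamma\in\Gamma_0(q)$. For instance, (\ref{4.1}) shows that $v^{1/4}\theta(k^2z)$ has level $4k^2$. Our minor arc estimate, proved in \S5, asks nothing more of $F$ than that it be bounded.

\begin{lemma}\label{lem}
If $F$ is bounded and automorphic of level $q\le N^{1/20}$, then
$$\widehat F(N)+\widehat F(Nr^2)\ll qN^{-1/5000}\sup|F|.$$
\end{lemma}

Put $Q(\bfx)=x_1x_2+x_3^2$ and $\|\bfx\|^2=Y^2x_1^2+Y^{-2}x_2^2+2x_3^2$. For squarefree $d\le N^\delta$ coprime to $6$, let $1_d$ be the indicator function of the points removed by every prime factor of $d$. Our generating function is
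$$\Theta_d(z)=v^{3/4}\sum_{\bfx\in\dbZ^3}1_d(\bfx)e(uQ(\bfx))\exp(-\pi v\|\bfx\|^2).$$
For $m\in\{N,Nr^2\}$, we have
\begin{equation}\label{4.2}
\widehat\Theta_d(m)=\sum_{Q(\bfx)=m}1_d(\bfx)W(\bfx),\qquad
W(\bfx)=m^{-1/2}\int_1^2\frac{\psi(v)}{v^{5/4}}e^{-\pi v\|\bfx\|^2/m}\dd v.
\end{equation}
The weights $W(\bfx)$ are positive. The points counted in Theorem \ref{thm2} have $\|\bfx\|^2\le7N$, and so $W(\bfx)\gg1/X$ for them.

By inclusion and exclusion, $1_d$ is a linear combination of indicator functions of lattices $d_1\dbZ\times d_2\dbZ\times d_3\dbZ$ with $d_i\mid d$. Poisson summation in $x_2$ turns the series belonging to such a lattice into
$$\frac Y{d_2}\,v^{1/4}\theta(d_3^2z)\sum_{\substack{k,l\in\dbZ\\ d_1d_2\mid k}}\exp\Bigl(-\frac{\pi Y^2|kz+l|^2}{d_2^2v}\Bigr).$$
The group $\Gamma_0(d_1d_2)$ merely permutes the terms of the last sum. Hence $\Theta_d$ is automorphic of level $4d^2$.

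Next let $z=a/c+\zeta$, where $c\ge1$, $(a,c)=1$ and $\zeta=\beta+iv$, and put $y=v/|c\zeta|^2$. For $\bfh\in\dbZ^3$, let $S_\bfh(a/c)$ be the mean of
$$1_d(\bfx)e\bigl(aQ(\bfx)/c+\bfh\cdot\bfx/(cd)\bigr)$$
over $\bfx$ modulo $cd$. On each class modulo $d$ this is a normalised Gauss sum modulo $c$ with quadratic part $ad^2Q$, so $S_\bfh(a/c)\ll d^3c^{-3/2}$. Poisson summation in the classes modulo $cd$, with the Fourier transform of a Gaussian, therefore gives
\begin{equation}\label{4.3}
\Theta_d(z)=\frac{v^{3/4}S_{\mathbf 0}(a/c)}{|\zeta|(-2i\zeta)^{1/2}}
+O\Bigl(d^3y^{3/4}\sum_{\bfh\ne\mathbf0}\exp\Bigl(-\frac{y|\bfh|^2}{d^2Y^2}\Bigr)\Bigr).
\end{equation}
The first term on the right is $O(d^3y^{3/4})$.

Put $H=N^{5\delta}$. The \emph{height} of $z$ is the largest value of ${\rm Im}\,\gamma z$ for $\gamma\in{\rm SL}_2(\dbZ)$. It exceeds $\frac12$, and it equals either $v$ or one of the numbers $y$ above. The minor arcs consist of the points of height at most $H$. Let $F$ equal $\Theta_d$ on the minor arcs and $0$ elsewhere. The height is invariant, so $F$ is automorphic of level $4d^2$. When $\frac12<y\le H$, formula (\ref{4.3}) gives
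$$\Theta_d(z)\ll d^3y^{3/4}(1+dYy^{-1/2})^3\ll N^{9\delta}.$$
When $\frac12<v\le H$, the same bound follows trivially from the definition of $\Theta_d$. Since $1/5000=20\delta$, Lemma \ref{lem} yields
\begin{equation}\label{4.4}
\widehat F(N)+\widehat F(Nr^2)\ll N^{-9\delta}.
\end{equation}

We turn to the major arcs. A point with $v<1$ and height exceeding $H$ has $y>H$ for exactly one fraction $a/c$, and the error in (\ref{4.3}) is then $O(N^{-2})$. Sum over $a/c$ modulo $1$ and replace $\zeta$ by $\zeta/m$. We find that
\begin{equation}\label{4.5}
\widehat\Theta_d(m)-\widehat F(m)=\int_1^2\!\!\int_{-\infty}^\infty
\frac{\psi(v)e(-\beta)}{v^{5/4}|\zeta|(-2i\zeta)^{1/2}}\sum_{c<C}A(c)\dd\beta\dd v+O(N^{-1}),
\end{equation}
where
$$C=\frac{(mv/H)^{1/2}}{|\zeta|},\qquad A(c)=\sum_{\substack{a\bmod c\\(a,c)=1}}S_{\mathbf0}(a/c)e(-am/c).$$
Write $c=st$, with $s$ composed of primes dividing $dm$ and $(t,dm)=1$. The evaluation of Gauss sums to the odd modulus $t$ gives $A(c)=A(s)\mu^2(t)\chi(t)/t$, while $A(s)\ll d^3s^{-1/2}$. By (\ref{2.6}), for every $C>0$,
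$$\sum_{c\ge C}A(c)\ll d^3N^\eps\sum_ss^{-1/2}(C/s)^{-1/4}\ll d^3N^{2\eps}C^{-1/4}.$$
Since $|\zeta|^{-5/4}$ is integrable in $\beta$, we may complete the sum in (\ref{4.5}) with an error $O(N^{-1/10})$. The main term is then $J\sum_cA(c)$, with $J$ an absolute constant.

As usual, the singular series is a product of local densities. Let $\sigma_\varpi$ be the $\varpi$-adic density of solutions of $Q(\bfx)=m$, and put $\grS(m)=\prod_\varpi\sigma_\varpi$. For $\varpi\ne r$, the density $\sigma_\varpi$ is the same for both values of $m$. The formulae above with $d=1$ show that $\sigma_\varpi=1+\chi(\varpi)/\varpi$ when $\varpi\nmid m$. They also show that $\sigma_\varpi=1+O(1/\varpi)$ in all cases, because $A(\varpi)=0$ for odd $\varpi\mid m$. For $3<\varpi\le N^\delta$, let $\sigma^*_\varpi$ be the density of the solutions not removed by $\varpi$. In these, $x_1$ and $x_3$ are units and determine $x_2$, and two further classes of $x_3$ are forbidden when $\varpi\in\calP$. Thus
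$$\sigma_\varpi^*=\Bigl(1-\frac1\varpi\Bigr)^2\times\begin{cases}1-2/(\varpi-1)&(\varpi\in\calP),\\1&(\varpi\notin\calP).\end{cases}$$
It follows that $\sum_cA(c)=g(d)\grS(m)$, where now $g(\varpi)=1-\sigma^*_\varpi/\sigma_\varpi$. This function $g$ satisfies the hypothesis of (\ref{2.1}) with an absolute $K$.

Combining (\ref{4.4}) and (\ref{4.5}), and taking absolute values, we obtain
$$\widehat\Theta_d(N)+\widehat\Theta_d(Nr^2)=g(d)\calX+O(N^{-9\delta}),\qquad\calX=|J|\bigl(\grS(N)+\grS(Nr^2)\bigr).$$
In view of (\ref{4.2}), we may apply (\ref{2.1}) to the points of the two hyperboloids together, with weights $W(\bfx)$, and with sifting limit and level both equal to $N^\delta$. By (\ref{2.6}) we have $\prod_{\varpi\ge N^\delta}\sigma_\varpi\ll1$. The surviving points therefore have total weight
$$\ll\prod_{3<\varpi<N^\delta}\sigma^*_\varpi+N^{-8\delta}\ll\frac{V(N^\delta)}{(\log N)^2}\ll\frac{V(X)}{(\log N)^2}.$$
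Each point counted in Theorem \ref{thm2} survives and has weight $\gg1/X$, so the theorem follows.

\section{The minor arcs}
It remains to prove Lemma \ref{lem}. Put
$$P=N^{1/20},\qquad Z=N^{1/1100},\qquad R=qNr.$$
In this section $p$ runs over the primes in $(P,2P]$ that do not divide $R$. There are $\gg P/\log N$ of them. Let $\omega(c)$ be the number of them that divide $c$, so that $\omega(c)\ll1$ for $c\le N^2$. Define
$$U_p(z)=\sum_{m\in\{N,Nr^2\}}m^{-3/4}\sum_{\gamma\in\Gamma_\infty\backslash\Gamma_0(pq)}\overline{j(\gamma,z)}\,\psi(m\,{\rm Im}\,\gamma z)\,e(m\,{\rm Re}\,\gamma z),$$
where $\Gamma_\infty$ is the stabiliser of $\infty$. The sum is locally finite, and $U_p$ is automorphic of level $pq$, with compact support modulo $\Gamma_0(pq)$. Take inner products with respect to $v^{-2}\dd u\dd v$ on a fundamental domain for this group, which has area $O(pq^2)$. Unfolding gives $\langle F,U_p\rangle=\widehat F(N)+\widehat F(Nr^2)$. By Cauchy's inequality, averaged over $p$,
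$$|\widehat F(N)+\widehat F(Nr^2)|^2\ll q^2(\log N)\sup|F|^2\sum_p\langle U_p,U_p\rangle.$$
So it suffices to prove that
\begin{equation}\label{5.1}
\sum_p\langle U_p,U_p\rangle\ll N^\eps(Z^{-1/2}+Z^6P^{-1/8}),
\end{equation}
the right hand side being $O(N^{\eps-1/2200})$.

Unfolding again gives $\langle U_p,U_p\rangle=\widehat U_p(N)+\widehat U_p(Nr^2)$. The identity coset contributes $O(N^{-1/2})$. The other cosets correspond to coprime pairs $(c,d)$ with $c>0$ and $pq\mid c$, and for these $\gamma z\equiv\bar d/c-1/(c(cz+d))\mmod1$. Let $w_1,w_2\in\{1,r\}$, and put $w=w_1w_2$ and $M=Nw$. In the contribution of $m=Nw_1^2$ to $\widehat U_p(Nw_2^2)$, collect the $d$ into classes modulo $c$ and replace $z$ by $z/(Nw_2^2)-d/c$. By (\ref{4.1}), the result is
\begin{equation}\label{5.2}
\sum_p\langle U_p,U_p\rangle=\sum_{w_1,w_2}M^{-3/2}\sum_{q\mid c}\omega(c)T(c)I(M/c)+O(PN^{-1/2}),
\end{equation}
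where
\begin{align*}
T(c)&=\sum_{\substack{0<d<c\\(d,c)=1}}\epsilon_d\Bigl(\frac cd\Bigr)e\Bigl(\frac{N(w_1^2\bar d+w_2^2d)}c\Bigr),\\
I(t)&=\int_0^\infty\!\!\int_{-\infty}^\infty\Bigl(\frac z{|z|}\Bigr)^{-1/2}\psi(v)\psi\Bigl(\frac{t^2v}{|z|^2}\Bigr)e\Bigl(-u-\frac{t^2u}{|z|^2}\Bigr)\frac{\dd u\dd v}{v^2}.
\end{align*}
On the support of the integrand, $1\le v\le\min(2,t^2)$ and $|z|\asymp t$. Hence $I(t)=0$ for $t<1$, and trivial estimation gives $I(t),I'(t)\ll t$.

Write $c=sk$, with $s$ composed of primes dividing $R$ and $(k,R)=1$. Then $q\mid s$, and $s$ takes $O(N^\eps)$ values. Quadratic reciprocity factors $T(c)$ into a sum modulo $s$ and a Sali\'e sum modulo $k$. For $(k,2l)=1$, the latter is evaluated by the formula \cite[Lemma 12.4]{IK}
$$\sum_{d\bmod k}\Bigl(\frac dk\Bigr)e\Bigl(\frac{h\bar d+ld}k\Bigr)=\epsilon_kk^{1/2}\Bigl(\frac lk\Bigr)\sum_{x^2\equiv hl\ (k)}e\Bigl(\frac{2x}k\Bigr).$$
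In our case $x$ is $M\bar s$ times a square root of $1$, and these roots correspond to the factorisations $k=ab$ with $(a,b)=1$. In particular $|T(c)|\le sk^{1/2}\tau(k)$, so the terms with $k\le M/Z$ contribute $O(N^\eps Z^{-1/2})$ to (\ref{5.2}).

In the remaining terms $s<Z<r$, so $(s,w)=1$. Replacing $d$ by $w_1\bar w_2d$ in the sum modulo $s$, and recalling that $r\equiv1\mmod4$, we get
$$T(sk)=k^{1/2}\chi(k)G_s(\bar wk)\sum_{\substack{ab=k\\(a,b)=1}}e\Bigl(2M\Bigl(\frac{\overline{sa}}b-\frac{\overline{sb}}a\Bigr)\Bigr),$$
where
$$G_s(x)=\epsilon_x\Bigl(\frac sx\Bigr)\sum_{\substack{0<d<s\\(d,s)=1}}\epsilon_d\Bigl(\frac sd\Bigr)(-1)^{(x-1)(d-1)/4}e\Bigl(\frac{N\bar x(d+\bar d)}s\Bigr).$$
We need only that $G_s$ has period $s$, is bounded by $s$, and does not depend on $w$. Put $\Phi(y)=y^{1/2}I(1/(sy))$ for $y>1/Z$, and $\Phi(y)=0$ otherwise. What is left of (\ref{5.2}) is
\begin{equation}\label{5.3}
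\sum_{w_1,w_2}\frac1M\sum_{s<Z}\sum_{a,b}\omega(ab)\chi(ab)G_s(\bar wab)\,e\Bigl(2M\Bigl(\frac{\overline{sa}}b-\frac{\overline{sb}}a\Bigr)\Bigr)\Phi\Bigl(\frac{ab}M\Bigr),
\end{equation}
with $s$ restricted as before and $(a,b)=(ab,R)=1$. Note that $\omega(ab)=\omega(a)+\omega(b)$. The Chinese Remainder Theorem gives, modulo $1$,
\begin{equation}\label{5.4}
\frac{\overline{sa}}b-\frac{\overline{sb}}a
\equiv\frac{2\,\overline{sa}}b+\frac{\overline{ab}}s-\frac1{sab}
\equiv-\frac{2\,\overline{sb}}a-\frac{\overline{ab}}s+\frac1{sab}.
\end{equation}
We absorb the terms $\pm1/(sab)$ by putting $\Phi_\pm(y)=\Phi(y)e(\pm2/(sy))$. These functions have supremum and total variation $O(Z^2)$.

\smallskip\noindent\emph{Terms with a small factor.} Fix $s$ and $a\le P^2$. By the last expression in (\ref{5.4}), the summand in (\ref{5.3}) is
$$\omega(ab)\chi(b)G_{s,a}(\bar wb)\Phi_+(ab/M),$$
where $G_{s,a}$ is a function on the reduced classes modulo $sa$, bounded by $Z$ and independent of $w$. Expand it in Dirichlet characters $\xi$ modulo $sa$. The coefficients are bounded by $Z$. The P\'olya--Vinogradov inequality, applied once for $\omega(a)$ and once for each $p$ counted by $\omega(b)$, gives
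$$\sum_{\substack{b\le x\\(b,aR)=1}}\omega(ab)\chi\xi(b)=\varrho x+O\bigl(P(saR)^{1/2}\log N\bigr)$$
with $\varrho=0$, unless $\chi\xi$ is principal. In the principal case the same formula holds by inclusion and exclusion, with some $\varrho$ independent of $x$ and $w$. By partial summation, the main term contributes to (\ref{5.3}) a multiple of
$$\sum_{w_1,w_2}\bar\xi(w_1w_2)\,\frac\varrho a\int_0^\infty\Phi_+(y)\dd y=(1+\bar\xi(r))^2\,\frac\varrho a\int_0^\infty\Phi_+(y)\dd y.$$
This is zero, for if $\chi\xi$ is principal then $\xi(r)=\chi(r)=-1$, because $r\nmid Nsa$. There are at most $Z^2P^4$ triples $(s,a,\xi)$, so the error terms contribute
$$\ll Z^2P^4\cdot Z\cdot Z^2N^{-1}\cdot P(ZP^2R)^{1/2}\log N\ll Z^6N^{-1/8}.$$
The terms with $b\le P^2$ are treated in the same way, using the middle expression in (\ref{5.4}). The two ranges are disjoint, since $ab>N/Z>P^4$.

\smallskip\noindent\emph{Terms with two large factors.} Fix $w_1$, $w_2$, $s$ and the classes of $a$ and $b$ modulo $s$, in $O(Z^3)$ ways. Then $G_s(\bar wab)e(\pm2M\overline{ab}/s)$ is a constant of modulus at most $Z$. Restrict to dyadic ranges $A<a\le2A$ and $B<b\le2B$, where $A,B\ge P^2$ and $AB\le M$. We claim that, for bounded coefficients and $1\le\ell\le2P$,
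\begin{equation}\label{5.5}
\sum_{\substack{a,b\\ \ell\mid b}}\alpha_a\beta_b\,e\Bigl(\frac{4M\overline{sa}}b\Bigr)\Phi_-\Bigl(\frac{ab}M\Bigr)
\ll N^\eps Z^2\frac{AB}\ell\Bigl(\frac\ell B+\frac B{A\sqrt\ell}\Bigr)^{1/2}.
\end{equation}
To see this, apply Cauchy's inequality to the sum over $a$, drop the conditions on $a$ other than its range and $(a,b)=1$, and expand the square. A pair $b_1,b_2$ with greatest common divisor $f$ produces a phase $e(h\bar a/k)$, where $k=b_1b_2/f\le4B^2/\ell$ and $(h,k)\le f$. Weil's bound for Kloosterman sums \cite[Corollary 11.12]{IK} shows, after completion, that the sum of $e(h\bar a/k)$ over the $a$ coprime to $k$ in an interval of length at most $A$ is
$$\ll A(h,k)/k+k^{1/2+\eps}.$$
By partial summation, the square of the left hand side of (\ref{5.5}) is therefore
$$\ll N^\eps Z^4A\sum_{b_1,b_2}\Bigl(\frac{Af^2}{B^2}+\frac B{\sqrt\ell}\Bigr)
\ll N^\eps Z^4A\Bigl(\frac{AB}\ell+\frac{B^3}{\ell^{5/2}}\Bigr).$$
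Here we used that each of the $O(B/\ell)$ values of $f$ arises from $O(B^2/f^2)$ pairs. This proves (\ref{5.5}). By (\ref{5.4}), we may also use it with the roles of $a$ and $b$ exchanged.

If $B\le AP^{-1/4}$, apply (\ref{5.5}) with $\ell=1$, placing $\omega(a)$ or $\omega(b)$ in the coefficients. If $A\le BP^{-1/4}$, do the same with $a$ and $b$ exchanged. Otherwise $P^{-1/4}<B/A<P^{1/4}$. In that case we treat the weight $\omega(b)$ by applying (\ref{5.5}) with $\ell=p$ and summing over $p$, and we treat $\omega(a)$ symmetrically. In all three cases the bound is $O(N^\eps Z^2MP^{-1/8})$. The terms with $a,b>P^2$ therefore contribute $O(N^\eps Z^6P^{-1/8})$ to (\ref{5.3}).

This establishes (\ref{5.1}), and with it Lemma \ref{lem} and both theorems.

\end{document}
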